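\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Unimodular equations and derived length]{Unimodular equations and the derived length of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unimodular system of equations over a solvable group need not have a solution in any larger solvable group. The coefficient group can be taken to be metabelian and locally finite, or torsion-free of derived length at most three, and the system consists of countably many equations in one unknown each. For every $d\geq 3$ we also construct a single unimodular equation over a finite metacyclic group such that the least derived length of an overgroup containing a solution is exactly $d$. Whether one equation can exclude all solvable overgroups at once remains open.
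\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equation over a group $G$ is an expression $w=1$, where $w$ is a word in some unknowns and in elements of $G$. A system of equations, finite or infinite, is \emph{nonsingular} if the rows of its matrix of exponent sums are linearly independent over $\QQ$. It is \emph{unimodular} if they are linearly independent modulo every prime. In 1962 Gerstenhaber and Rothaus \cite{GR} proved that a finite nonsingular system over a finite group has a solution in a larger finite group. Howie \cite{Howie} solved nonsingular systems over locally indicable groups, and Klyachko \cite{Klyachko} solved unimodular equations in one unknown over torsion-free groups. The recent preprint \cite{OpenAI} proves that nonsingular systems have solutions over arbitrary groups.

One would like to know which properties of $G$ can be kept when a solution is adjoined. Nilpotence causes no trouble in the unimodular case: by a theorem of Shmel'kin \cite{Shmelkin}, a finite unimodular system over a nilpotent group has a solution in the group itself. Solvable groups were studied by Klyachko, Mikheenko and Roman'kov \cite{KMR}. Suppose that $G$ has a subnormal series with abelian factors, all but the last of which are torsion-free. They proved that every nonsingular system over $G$ then has a solution in a group with a series of the same kind and the same length. They also found a unimodular equation over a metabelian group of order $42$ that has no solution in any metabelian overgroup. Mikheenko showed that this order is minimal \cite{M1}, and he gave analogous examples in higher derived length \cite{M2}. For further results see \cite{KMO} and \cite{Dec}.

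As far as we know, the earlier lower bounds exceed the derived length of the coefficient group by just one. They leave open the problem, which goes back to \cite{KMR}, of whether solvability itself can be lost. We settle this problem for systems.

\begin{thm}\label{t:system}
There is a countable, locally finite, metabelian group $G$ and a unimodular system
\[
 w_r(x_r)=1,\qquad r=2,3,4,\ldots,
\]
over $G$ that has no solution in any solvable, or even residually solvable, group containing $G$.
\end{thm}

One can take for $G$ the affine group of the line over the algebraic closure of a finite field. The reason for the theorem is that a single equation can raise the derived length by any amount, and this amount can be prescribed.

\begin{thm}\label{t:exact}
For every $d\geq 3$ there is a finite metacyclic group $G$ and a unimodular equation in one unknown over $G$ with the following properties:
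\begin{itemize}
\item[(a)] it has a solution in a finite overgroup of $G$ of derived length $d$;
\item[(b)] it has no solution in any overgroup of $G$ of derived length less than $d$.
\end{itemize}
\end{thm}

Our last result shows that, in the positive theorem of \cite{KMR}, it is not enough to assume that the group itself is torsion-free, even if one allows the derived length to grow.

\begin{thm}\label{t:torsionfree}
For every $d\geq 3$ there is a torsion-free polycyclic group of derived length at most $3$, and a unimodular equation in one unknown over it, that has no solution in any overgroup of derived length less than $d$. There is also a countable torsion-free group of derived length at most $3$, and a unimodular system over it, that has no solution in any solvable overgroup.
\end{thm}

We stress that the systems in Theorems \ref{t:system} and \ref{t:torsionfree} are infinite. We do not decide whether a single equation, or a finite system, over a solvable group always has a solution in some solvable overgroup. Theorem \ref{t:exact} shows that if it does, then the derived length of that overgroup cannot be bounded in terms of the derived length of the coefficient group.

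The idea of the proof is as follows. The integral group ring of a cyclic group of order $6$ contains a zero divisor of augmentation one, and this is the mechanism behind the example of order $42$ in \cite{KMR}. It pushes a coefficient one step further down the derived series than the solution. To repeat the step, one must push the solution down in its turn, by a second equation. But nothing is known about the order of the solution, so the second step has to work in every characteristic at once. We achieve this with a cyclic group whose order has many prime factors. Reducing a character of this group modulo a prime removes at most one prime from its order, and so each step uses up only one prime.

In Section \ref{s:cyclotomic} we introduce the polynomials that express this fact. In Section \ref{s:derived} we turn them into equations and prove the lower bound on which all three theorems rest (Theorem \ref{t:depth}). In Section \ref{s:triangular} we show that the bound is attained in groups of triangular matrices, which gives Theorem \ref{t:exact}. Section \ref{s:examples} contains some small examples and the proofs of Theorems \ref{t:system} and \ref{t:torsionfree}.

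Our notation is standard. We write $x^y=y^{-1}xy$. The derived series of a group $H$ is $H=H^{(0)}\supseteq H^{(1)}=H'\supseteq H^{(2)}\supseteq\cdots$, and the derived length is the least $d$ with $H^{(d)}=1$. The number of distinct prime factors of a positive integer $e$ is $\omega(e)$, and $\Phi_e\in\ZZ[T]$ is the $e$th cyclotomic polynomial.

\section{Cyclotomic polynomials}\label{s:cyclotomic}

Throughout, $N$ denotes a squarefree positive integer with $r=\omega(N)\geq 2$. The following fact is classical, and we include its short proof.

\begin{prop}\label{p:comaximal}
Let $d$ and $e$ be divisors of $N$ with $\omega(d)\geq\omega(e)+2$. Then $\Phi_d$ and $\Phi_e$ generate the unit ideal of $\ZZ[T]$.
\end{prop}

\begin{proof}
Otherwise they lie in a maximal ideal, so they have a common root $\alpha$ in a field of some characteristic $\ell\geq 0$. If $\ell$ does not divide $d$, then $\alpha$ has multiplicative order $d$. If $\ell$ divides $d$, then $\Phi_d\equiv\Phi_{d/\ell}^{\ell-1}\pmod \ell$, and $\alpha$ has order $d/\ell$. In both cases the order of $\alpha$ has at least $\omega(d)-1>\omega(e)$ prime factors. This is impossible, since $\alpha^e=1$.
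\end{proof}

For $2\leq j\leq r$ define
\[
 f_j=\prod_{\substack{d\mid N\\ \omega(d)\geq j}}\Phi_d,
 \qquad\qquad
 g_j=\prod_{\substack{e\mid N\\ \omega(e)< j}}\Phi_e .
\]

\begin{cor}\label{c:polys}
These polynomials have the following properties.
\begin{itemize}
\item[(a)] We have $f_jg_j=T^N-1$. Moreover $\Phi_N$ divides $f_j$, and $T-1$ divides $g_j$.
\item[(b)] We have $f_j(1)=1$.
\item[(c)] If $2\leq j<r$, then $f_{j+1}$ and $g_j$ generate the unit ideal of $\ZZ[T]$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is immediate. Part (b) holds because $\Phi_d(1)=1$ whenever $\omega(d)\geq2$. For part (c), a maximal ideal containing $f_{j+1}$ and $g_j$ would contain some $\Phi_d$ with $\omega(d)\geq j+1$ and some $\Phi_e$ with $\omega(e)\leq j-1$. This is excluded by Proposition \ref{p:comaximal}.
\end{proof}

\section{Equations and the derived series}\label{s:derived}

Let $F$ be the free group on $y_0,y_1,y_2,\ldots$. Let $u\mapsto\bar u$ be the homomorphism from $F$ to the additive group $\ZZ[T]$ that sends $y_i$ to $T^i$. It is surjective, with kernel $F'$.

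Fix an element $c$ of a group $H$. For $x\in H$ and $u\in F$, write
\[
 u[x]=u(x,x^c,x^{c^2},\ldots)\in H .
\]
If $K$ is a subgroup of $H$ normalized by $c$, then $K/K'$ is a $\ZZ[T]$-module, with $T$ acting as conjugation by $c$. If $x\in K$ has class $v\in K/K'$, then $u[x]$ lies in $K$ and has class $\bar u\,v$.

\begin{dfn}\label{d:pair}
Let $2\leq s\leq r$. Two elements $c,m$ of a group $G$ form an \emph{$(N,s)$-pair} if:
\begin{itemize}
\item[(i)] $c^N$ lies in the normal closure of $m$ in $G$;
\item[(ii)] the conjugates $m^{c^i}$, $i\in\ZZ$, generate an abelian group, and the annihilator $I\subseteq\ZZ[T]$ of $m$ in this $\ZZ[T]$-module satisfies $I+(g_s)=\ZZ[T]$.
\end{itemize}
\end{dfn}

There are two basic ways to satisfy (ii). First, suppose that the module in (ii) is contained in a field of positive characteristic, on which $T$ acts as multiplication by a root of unity $\zeta$ of order exactly $N$. If $m\neq1$, then $I$ is the kernel of $\ZZ[T]\to\FF_p[\zeta]$, which is a maximal ideal. Since $g_r(\zeta)\neq0$, condition (ii) holds with $s=r$. Second, suppose that $r\geq3$ and $\Phi_N\in I$. Since $f_r=\Phi_N$, Corollary \ref{c:polys}(c) shows that (ii) holds with $s=r-1$.

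Given an $(N,s)$-pair in $G$, choose any words $u_2,\ldots,u_s\in F$ with $\bar u_j=f_j$, and consider the equation
\begin{equation}\label{eq:main}
 u_s\bigl[u_{s-1}[\cdots u_2[x]\cdots]\bigr]=m
\end{equation}
in the unknown $x$. The exponent sum of $x$ is $f_s(1)\cdots f_2(1)=1$, so this equation is unimodular.

\begin{thm}\label{t:depth}
Let $c,m$ be an $(N,s)$-pair in $G$. If a group $H\supseteq G$ contains a solution of \eqref{eq:main}, then $m\in H^{(s)}$.
\end{thm}

\begin{proof}
Let $x_1\in H$ be a solution, and put $x_j=u_j[x_{j-1}]$ for $2\leq j\leq s$. Thus $x_s=m$. We prove by induction that $x_i\in H^{(i)}$ for $1\leq i\leq s$.

First consider $H/H'$, on which $T$ acts trivially. By Corollary \ref{c:polys}(b), all the $x_j$ have the same class in this module, namely the class of $m$. This class is killed by $I$. It is also killed by $g_s$, which is a multiple of $T-1$. By condition (ii) the class is zero, and so $x_1\in H'$.

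Now suppose that $1\leq i<s$ and $x_i\in H^{(i)}$. As $H^{(i)}$ is normal in $H$, it contains $x_j$ for all $j\geq i$. In particular it contains $m$, and by condition (i) it contains $c^N$. Hence $T^N-1$ annihilates
\[
 V=H^{(i)}/H^{(i+1)}.
\]
For $j\geq i$ let $v_j\in V$ be the class of $x_j$. For $j>i$ we have $v_j=f_jv_{j-1}$, and therefore
\begin{equation}\label{eq:killed}
 g_jv_j=(T^N-1)v_{j-1}=0\qquad (i<j\leq s).
\end{equation}

We show by descending induction that $v_j=0$ for $i<j\leq s$. The class $v_s$ of $m$ is killed by $I$, and by \eqref{eq:killed} it is killed by $g_s$. So $v_s=0$ by condition (ii). Suppose that $i<j<s$ and $v_{j+1}=0$. Then $v_j$ is killed by $f_{j+1}$, and by \eqref{eq:killed} it is killed by $g_j$. Corollary \ref{c:polys}(c) gives $v_j=0$.

In particular $v_{i+1}=0$, which means that $x_{i+1}\in H^{(i+1)}$. This completes the induction on $i$, and the case $i=s$ is the theorem.
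\end{proof}

Following \cite{KMO}, call a group \emph{unimodularly closed} if every unimodular equation over it has a solution in the group itself. Theorem \ref{t:depth} restricts the finite subgroups of such a group when it is solvable.

\begin{cor}\label{c:closed}
Let $H$ be a unimodularly closed solvable group of derived length $d$. Suppose that $H$ contains a semidirect product $\ZZ/p\ZZ\rtimes\ZZ/N\ZZ$, with $p$ prime and with faithful action. Then $\omega(N)<d$.
\end{cor}

\begin{proof}
Generators $m$ and $c$ of the two cyclic groups form an $(N,r)$-pair. Hence $1\neq m\in H^{(r)}$.
\end{proof}

\section{Triangular matrices}\label{s:triangular}

Theorem \ref{t:depth} depends on the words $u_j$ only modulo $F'$. We now use this freedom to make the bound exact.

\begin{proof}[Proof of Theorem \ref{t:exact}]
Put $r=d-1\geq2$ and $n=2^{r-1}$. Let $N$ be a product of $r$ distinct primes, each greater than $n^2$. Choose a prime $p\equiv1\pmod N$, and an element $\zeta\in\FF_p^\times$ of order $N$.

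Let $B$ be the group of invertible upper triangular matrices over $\FF_p$, with rows and columns indexed by $0,\ldots,n$. For $i\geq1$, the elements of $B^{(i)}$ are unitriangular, and their $(a,b)$ entries vanish when $0<b-a<2^{i-1}$. Since $2^r>n$, we have $B^{(r+1)}=1$.

For $a<b$ let $e_{a,b}(t)$ be the elementary matrix with $(a,b)$ entry $t$. Set
\[
 c=\diag\bigl(\zeta^{0^2},\zeta^{1^2},\ldots,\zeta^{n^2}\bigr),\qquad m=e_{0,n}(1).
\]
Then $c$ has order $N$, and
\[
 e_{a,b}(t)^c=e_{a,b}\bigl(\zeta^{b^2-a^2}t\bigr).
\]
Each exponent $b^2-a^2$ lies between $1$ and $n^2$, so it is prime to $N$. In particular $G=\langle m\rangle\rtimes\langle c\rangle$ is a metacyclic group of order $pN$, in which $c,m$ is an $(N,r)$-pair.

For $1\leq j\leq r$ put $\ell=2^{j-1}$. Let $K_j$ be the subgroup of $B$ generated by the matrices
\[
 e_{a,a+\ell}(1),\qquad a=0,\ell,2\ell,\ldots,n-\ell,
\]
and let $\xi_j$ be the product of these matrices in the order listed. Then $K_j$ is the full unitriangular group on the indices divisible by $\ell$. It is normalized by $c$. We have $\xi_r=m$, and $K_{j+1}\subseteq K_j'$ for $j<r$.

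The listed generators give a basis of the $\FF_p$-vector space $K_j/K_j'$. In this basis $T$ is diagonal, with eigenvalues $\zeta^{2a\ell+\ell^2}$. These are distinct roots of unity of order exactly $N$. It follows that $\Phi_N$ annihilates $K_j/K_j'$, and that the class of $\xi_j$ generates $K_j/K_j'$ over $\ZZ[T]$. Since $K_j$ is nilpotent, the elements $\xi_j^{c^i}$ with $i\geq0$ generate $K_j$. Thus the homomorphism
\[
 F\longrightarrow K_j,\qquad u\longmapsto u[\xi_j],
\]
is surjective, and it maps $F'$ onto $K_j'$.

Let $j<r$, and choose $u\in F$ with $\bar u=f_{j+1}$. As $\Phi_N$ divides $f_{j+1}$, the element $u[\xi_j]$ lies in $K_j'$. So does $\xi_{j+1}$. After multiplying $u$ by a suitable element of $F'$, we therefore obtain a word $u_{j+1}$ with
\[
 \bar u_{j+1}=f_{j+1},\qquad u_{j+1}[\xi_j]=\xi_{j+1}.
\]

Form the equation \eqref{eq:main} over $G$ with these words and with $s=r$. It has the solution $\xi_1\in B$. By Theorem \ref{t:depth}, every overgroup $H$ of $G$ that contains a solution satisfies $H^{(r)}\neq1$, which proves (b). This applies in particular to $B$. Hence $B$ has derived length exactly $r+1=d$, which proves (a).
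\end{proof}

\section{Examples and counterexamples}\label{s:examples}

For a field $k$, let $\Aff(k)=k\rtimes k^\times$ be the group of invertible affine maps of the line over $k$. It is metabelian.

\subsection{Small finite fields}
Take $N=6$ and $G=\Aff(\FF_7)$. Let $c$ generate $\FF_7^\times$, and let $m$ be a nontrivial translation. Here $f_2=T^2-T+1$, so \eqref{eq:main} can be taken to be
\[
 x\,(x^c)^{-1}x^{c^2}=m.
\]
This equation has no solution in a metabelian overgroup. This first case recovers the phenomenon found in \cite{KMR}.

The next case is $N=30$ and $G=\Aff(\FF_{31})$, a group of order $930$. Now
\[
 f_2=\Phi_6\Phi_{10}\Phi_{15}\Phi_{30},\qquad
 f_3=\Phi_{30}=T^8+T^7-T^5-T^4-T^3+T+1,
\]
and the equation $u_3[u_2[x]]=m$ has no solution in any overgroup of derived length at most three.

\subsection{A system with no solvable solution}

\begin{proof}[Proof of Theorem \ref{t:system}]
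Let $k$ be an algebraic closure of $\FF_p$, and let $G=\Aff(k)$. This group is countable, locally finite and metabelian. Fix a nontrivial translation $m$. For each $r\geq2$ let $N_r$ be a product of $r$ distinct primes different from $p$, and let $c_r\in k^\times$ have order $N_r$. Then $c_r,m$ is an $(N_r,r)$-pair.

Write the corresponding equation \eqref{eq:main} as $w_r(x_r)=1$, using a separate unknown for each $r$. The matrix of exponent sums of the resulting system is the identity matrix, so the system is unimodular. If $H\supseteq G$ contains a solution, then Theorem \ref{t:depth} gives
\[
 1\neq m\in\bigcap_{r\geq2}H^{(r)}.
\]
Hence $H$ is not residually solvable.
\end{proof}

\begin{rmk}
This system does have a solution in some overgroup. Indeed, if it forced a nontrivial element of $G$ to vanish, then finitely many of its equations would already do so over a finite subgroup of $G$, contrary to \cite{GR}.
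\end{rmk}

\begin{cor}
There is a metabelian group that does not embed in any unimodularly closed solvable group. There is a two-generator solvable group of derived length at most $4$, and a unimodular system over it, that has no solution in any solvable overgroup.
\end{cor}

\begin{proof}
A unimodularly closed overgroup of $\Aff(k)$ contains a solution of each equation $w_r(x_r)=1$. Since the unknowns are distinct, it contains a solution of the whole system, and so it is not solvable. For the second statement, apply to $\Aff(k)$ the theorem of B.~H.~Neumann and H.~Neumann \cite{NN}: a countable solvable group of derived length $l$ embeds in a two-generator solvable group of derived length at most $l+2$.
\end{proof}

\subsection{Torsion-free groups}
Condition (i) of Definition \ref{d:pair} does not require $c$ to have finite order. We take advantage of this by making $c^N$ generate the center of a discrete Heisenberg group.

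Let $N$ be odd and squarefree, with $r=\omega(N)\geq3$. Let $\zeta\in\CC$ be a primitive $N$th root of unity, and put
\[
 A=\ZZ[\zeta],\qquad \theta=\prod_{q\mid N}\bigl(1-\zeta^{N/q}\bigr),
\]
where $q$ runs over the prime factors of $N$.

We claim that $\theta\notin qA$ for every prime $q$. If $q\nmid N$, this holds because $\theta$ divides $N$ in $A$. If $q\mid N$, then at a prime of $A$ above $q$ the element $\theta$ has valuation $1$, while $q$ has valuation $q-1\geq2$. Thus $\theta$ is a primitive vector of the lattice $A$.

Let $L$ be the group of linear forms
\[
 \mu\colon A\to\ZZ,\qquad \mu(a)=\lambda(\theta a),\qquad \lambda\in\Hom_\ZZ(A,\ZZ).
\]
Since $\theta$ is primitive, there is a $\mu_0\in L$ with $\mu_0(1)=1$. Make $U=A\times L\times\ZZ$ into a group by the rule
\[
 (a,\mu,t)(a',\mu',t')=\bigl(a+a',\ \mu+\mu',\ t+t'+\mu'(a)\bigr).
\]
It is finitely generated, torsion-free and nilpotent of class two, and $z=(0,0,1)$ is central. The formula
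\[
 \sigma(a,\mu,t)=(\zeta a,\ \mu\circ\zeta^{-1},\ t)
\]
defines an automorphism of $U$ of order $N$ that fixes $z$. Form the semidirect product of $U$ with an infinite cyclic group $\langle c\rangle$, where $u^c=\sigma(u)$. The element $c^Nz^{-1}$ is central in this group, and we define
\[
 G_N=\bigl(U\rtimes\langle c\rangle\bigr)/\langle c^Nz^{-1}\rangle .
\]
The group $U$ embeds in $G_N$ as a normal subgroup with quotient $\ZZ/N\ZZ$. So $G_N$ is polycyclic, of derived length at most $3$.

\begin{prop}\label{p:heisenberg}
The group $G_N$ is torsion-free. The elements $c$ and $m=(1,0,0)$ form an $(N,r-1)$-pair in $G_N$.
\end{prop}

\begin{proof}
Suppose that $g\in G_N$ has prime order $q$. As $U$ is torsion-free, the image of $g$ in $\ZZ/N\ZZ$ has order $q$. After replacing $g$ by a power, we may assume that $g=c^{N/q}u$, with $u=(a,\mu,t)\in U$. Put $\tau=\sigma^{N/q}$ and $\eta=\zeta^{N/q}$. Then
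\[
 g^q=z\,\tau^{q-1}(u)\cdots\tau(u)\,u .
\]
The last coordinate of this element of $U$ is
\[
 1+qt+\sum_{0\leq j<i\leq q-1}\mu(\eta^{i-j}a)=1+qt+\mu(Sa),
 \qquad S=\sum_{h=1}^{q-1}(q-h)\eta^h .
\]
We have
\[
 (1-\eta)S=q\eta-(\eta+\eta^2+\cdots+\eta^q)=q\eta .
\]
Since $1-\eta$ divides $\theta$, it follows that $\theta S\in qA$. By the definition of $L$, this gives $\mu(Sa)\in q\ZZ$. Hence the last coordinate of $g^q$ is congruent to $1$ modulo $q$, which contradicts $g^q=1$.

For the second statement, the commutator of $m$ and $(0,\mu_0,0)$ is $z^{\pm1}=c^{\pm N}$. This gives condition (i). The conjugates $m^{c^i}=(\zeta^i,0,0)$ generate an abelian group isomorphic to $A$, in which $m$ is killed by $\Phi_N$. As noted after Definition \ref{d:pair}, this gives condition (ii) with $s=r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torsionfree}]
For $d\geq3$ let $N_d$ be a product of $d$ distinct odd primes. By Proposition \ref{p:heisenberg} and Theorem \ref{t:depth}, there is a unimodular equation in one unknown over $G_{N_d}$ such that every overgroup $H$ containing a solution satisfies $H^{(d-1)}\neq1$. This proves the first statement.

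For the second, take the restricted direct product of the groups $G_{N_d}$ for $d\geq3$. It is countable and torsion-free, of derived length at most $3$. The equations just constructed, written in distinct unknowns, form a unimodular system over it. An overgroup $H$ containing a solution of this system satisfies $H^{(d-1)}\neq1$ for every $d$, so it is not solvable.
\end{proof}

\end{document}
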